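\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{example}[1]{\par\smallskip\noindent\textit{Example (#1).} }{\hfill$\square$\par\smallskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\underline{1}}
\newcommand{\rand}[1]{\pmb{#1}}
\newcommand{\est}[1]{\hat{\pmb{#1}}}
\newcommand{\cT}{c_{\mathrm{T}}}
\newcommand{\cN}{c_{\mathrm{null}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact Approximation Ratios of Semi-definite Relaxations for Quadratic Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

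\begin{abstract}
We study a sender with a state-dependent quadratic cost who persuades a receiver forming the mean-square-error estimate of the state. Sayin and Ba\c{s}ar reduced the finite-state problem to a completely positive program and gave a semi-definite relaxation that is tight for at most four states. We determine its worst-case accuracy beyond that range. For every nonnegative cost measure and every prior, the optimal cost is at most twice the value of the relaxation, and a strategy meeting this bound can be read off its solution. The factor two is best possible already with five states. More generally, the $r$th level of Parrilo's sum-of-squares hierarchy, whose first level is this relaxation, has worst-case ratio exactly $1+1/r$. For indefinite cost measures we obtain two sharp error bounds in terms of Tamura's covariance bound. Finally, nonnegative costs can be minimized within a factor $1+\epsilon$ in polynomial time with exponent $O(1/\epsilon)$, and this order is optimal under the gap exponential time hypothesis.
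\end{abstract}

\section{Introduction}

An agent who controls what another agent observes can influence her decisions, even if she knows how the observations are generated. Kamenica and Gentzkow \cite{KG} formalized this as Bayesian persuasion and expressed the sender's optimal cost as a convex envelope. In communication and control, the receiver's decision is often an estimate and the costs are quadratic. This case includes models of deception and privacy, as well as the disclosure model of \cite{RS}.

For quadratic costs, Tamura \cite{Tamura} derived a lower bound that uses only the mean and covariance of the prior, and showed that linear signals attain it when the prior is Gaussian. For other priors, much is known about duality and the structure of optimal signals \cite{DK,MS}, but less about computing them. The linear program of \cite{DX} needs finitely many receiver actions, whereas estimates range over a continuum.

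The closest work is that of Sayin and Ba\c{s}ar \cite{SB}. They proved that the problem with $n$ states is equivalent to a linear program over the completely positive cone. They also proposed a semi-definite program (SDP) as a lower bound, which is exact for $n\le4$. For $n\ge5$, their results neither bound its error nor turn its solution into a signaling strategy. Stronger relaxations of the cone are available \cite{Parrilo,PVZ,Dong}, but no fixed level describes it exactly when $n\ge 5$ \cite{DDGH}. The general convergence rates we know of \cite{BdK,KdK,FF} are additive, with constants that can be arbitrarily larger than the sender's optimal cost.

Our goal is a tractable counterpart of the equivalence in \cite{SB}, with an error that does not depend on the number of states, their dimension, the prior, or the weights in the cost. Let $c^*$ be the optimal cost. Let $c_r$ be the value of the $r$th level of Parrilo's hierarchy, indexed so that $c_1$ is the SDP of \cite{SB}. Our main result is that, over all nonnegative quadratic cost measures and all finite priors,
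\[
\sup\frac{c^*}{c_r}=1+\frac1r\qquad\text{for every }r\ge1 .
\]
The upper bound comes with an explicit strategy and needs no completely positive factorization. For $r=1$ the supremum is approached with five states, so the worst-case ratio jumps from $1$ at $n=4$ to $2$ at $n=5$. For a cost measure of arbitrary sign, level $r$ closes at least a fraction $r/(r+1)$ of the gap between Tamura's bound and $c^*$, which is again sharp. We also give an approximation scheme and a matching conditional lower bound on its running time.

Section \ref{sec:problem} describes the model, and Section \ref{sec:main} states the results. Section \ref{sec:others} compares them with earlier guarantees and credits the techniques used. Section \ref{sec:examples} gives two examples, and Section \ref{sec:conclusion} concludes. The proofs of the propositions are in four appendices.

\emph{Notation.} Random variables are in bold. A prime denotes transposition, $\one$ is the all-ones vector, and $\succeq$ is the semi-definite order. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. A symmetric matrix $W$ has positive and negative spectral parts $W_\pm\succeq0$, with $W=W_+-W_-$. For a vector $q$ and a set $B$ of indices, $q(B):=\sum_{i\in B}q_i$.

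\section{Problem Formulation}\label{sec:problem}

The state $\rand z$ takes the values $z_1,\dots,z_n\in\R^m$ with probabilities $p_1,\dots,p_n>0$. Put $Z:=[z_1\cdots z_n]$, $P:=\diag(p)$ and $\mu:=Zp$. The sender commits to a stochastic kernel $\pi$ from states to signals. On observing the signal $\rand s$, the receiver forms $\est z:=\E[\rand z\mid\rand s]$. A hat always denotes conditional expectation given the signal. The sender minimizes
\begin{equation}\label{eq:cost}
c_S(\pi)=\E\begin{bmatrix}\rand z\\ \est z\end{bmatrix}'Q\begin{bmatrix}\rand z\\ \est z\end{bmatrix},
\qquad Q=Q'=\begin{bmatrix}Q_{zz}&Q_{z\hat z}\\ Q_{\hat zz}&Q_{\hat z\hat z}\end{bmatrix}.
\end{equation}
We write $c^*$ for the minimum and $\cN$ for the cost of an uninformative signal.

We call the cost measure \emph{nonnegative} if $Q\succeq0$. In that case write $Q=[A_1\;A_2]'[A_1\;A_2]$, and set $\rand a:=A_1\rand z$ and $\rand b:=(A_1+A_2)\rand z$. Since the estimation error is orthogonal to the estimate,
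\begin{equation}\label{eq:normal}
c_S(\pi)=\E\|\rand a-\est a\|^2+\E\|\est b\|^2 .
\end{equation}
We refer to the two terms as \emph{distortion} and \emph{leakage}. Conversely, \eqref{eq:normal} is a nonnegative cost measure for the state $(\rand a,\rand b)$. Both applications in \cite{SB}, where $\rand z=(\rand x,\rand y)$, reduce to this form.

\begin{example}{Deception}
The cost $\E\|\rand y-\est x\|^2$ is \eqref{eq:normal} with $\rand a=\rand y$ and $\rand b=\rand x-\rand y$. After padding $\rand a$ and $\rand b$ to a common dimension, every nonnegative instance is a deception problem.
\end{example}

\begin{example}{Privacy}
The cost $\E\|\rand x-\est x\|^2-\E\|\rand y-\est y\|^2$ differs by a constant from \eqref{eq:normal} with $\rand a=\rand x$ and $\rand b=\rand y-\E\rand y$.
\end{example}

\section{Main Result}\label{sec:main}

We first recall the equivalence of \cite{SB} and describe its relaxations. We then convert any feasible point of a relaxation into a signaling strategy, bound the loss, and show that the bound cannot be improved. The last two subsections treat computation and continuous priors.

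\subsection{The Completely Positive Program and Its Relaxations}

A strategy $\pi$ induces a random posterior $\rand q\in\R^n$ with mean $p$. Every distribution of probability vectors with mean $p$ arises in this way \cite{KG}. Put $\Xi_\pi:=\E[\rand q\rand q']$ and $V:=Q_{z\hat z}+Q_{\hat zz}+Q_{\hat z\hat z}$. Since $\est z=Z\rand q$ and $\E[\rand z\est z']=\E[\est z\est z']$, we have $c_S(\pi)=c(\Xi_\pi)$, where
\[
c(\Xi):=\E[\rand z'Q_{zz}\rand z]+\tr(Z'VZ\,\Xi).
\]
By \cite[Proposition 1]{SB}, the matrices $\Xi_\pi$ are exactly the completely positive matrices with $\Xi\one=p$.

Fix an integer $r\ge1$. Consider the polynomial functions of degree at most $r+1$ on the hyperplane $\{q\in\R^n:\one'q=1\}$. A linear functional $\pE$ on this space is \emph{feasible at level $r$} if $\pE[q]=p$ and
\begin{equation}\label{eq:level}
\pE\big[q_{i_1}\cdots q_{i_t}f(q)^2\big]\ge0
\end{equation}
for all $t\ge0$, all indices $i_1,\dots,i_t$, and all polynomials $f$ with $t+2\deg f\le r+1$. Define
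\begin{equation}\label{eq:SDPr}
c_r:=\min\big\{c(\pE[qq']):\pE\text{ is feasible at level }r\big\}.
\end{equation}
This is an SDP of size $n^{O(r)}$ with a compact feasible set. Its constraints are dual to Parrilo's cone of order $r-1$ \cite{Parrilo}, in the form given in \cite{ZVP}. For $r=1$ they say that $\Xi=\pE[qq']$ is positive semi-definite and entrywise nonnegative with $\Xi\one=p$. Thus $c_1$ is the relaxation of \cite[Proposition 3]{SB}.

Tamura's bound \cite{Tamura} is
\begin{equation}\label{eq:tamura}
\cT:=\E[\rand z'Q_{zz}\rand z]+\min\big\{\tr(VS):\mu\mu'\preceq S\preceq\E[\rand z\rand z']\big\}.
\end{equation}
These values are ordered as $\cT\le c_1\le c_2\le\dots\le c^*\le\cN$. The first inequality follows from \eqref{eq:excess} below, and $c_r\le c^*$ because expectation over a true posterior is feasible at every level.

\subsection{From the Relaxation to a Signaling Strategy}

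Given a feasible $\pE$, let the sender announce a list of $r$ states according to
\begin{equation}\label{eq:strategy}
\pi(i_1,\dots,i_r\mid z_i):=\frac{\pE[q_iq_{i_1}\cdots q_{i_r}]}{p_i}.
\end{equation}
For $r=1$ this is $\pi(j\mid z_i)=\Xi_{ij}/p_i$.

\begin{proposition}\label{prop:round}
Let $\pE$ be feasible at level $r$ and let $\Xi=\pE[qq']$. Then \eqref{eq:strategy} is a signaling strategy. The matrices $K:=P^{-1/2}\Xi P^{-1/2}$ and $K_\pi:=P^{-1/2}\Xi_\pi P^{-1/2}$ satisfy $0\preceq K\preceq I$ and
\begin{equation}\label{eq:sandwich}
rK^2\big(I+(r-1)K\big)^{-1}\preceq K_\pi\preceq K .
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:round}.
\end{proof}

The right-hand inequality says that the conversion never increases leakage. In particular, a component that is perfectly concealed in the relaxation stays perfectly concealed. The left-hand inequality controls the distortion.

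\begin{corollary}\label{cor:main}
Let $\pi$ be obtained by \eqref{eq:strategy} from a solution of \eqref{eq:SDPr}. For every cost measure \eqref{eq:cost},
\begin{equation}\label{eq:general}
0\le c^*-c_r\le c_S(\pi)-c_r\le\min\left\{\frac{c_r-\cT}{r},\;\frac{\cN-\cT}{(1+\sqrt r)^2}\right\}.
\end{equation}
If the cost measure is nonnegative, then $\cT\ge0$, and therefore
\begin{equation}\label{eq:ratio}
c_r\le c^*\le c_S(\pi)\le\Big(1+\frac1r\Big)c_r .
\end{equation}
\end{corollary}
\begin{proof}
Let $Z_o:=(Z-\mu\one')P^{1/2}$ and $W:=Z_o'VZ_o$. Since $\Xi\one=p$, we have $c(\Xi)=\cN+\tr(WK)$, and likewise for $\Xi_\pi$. The covariance of $\rand z$ is $Z_oZ_o'$. Hence the feasible matrices in \eqref{eq:tamura} are $\mu\mu'+Z_oXZ_o'$ with $0\preceq X\preceq I$, and $\cT=\cN-\tr W_-$. It follows that
\begin{equation}\label{eq:excess}
c_r-\cT=\tr(W_+K)+\tr\big(W_-(I-K)\big),
\end{equation}
where both terms are nonnegative. By \eqref{eq:sandwich}, $0\preceq K-K_\pi\preceq h(K)$ with $h(t):=t(1-t)/(1+(r-1)t)$. Thus
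\[
c_S(\pi)-c_r=\tr\big((W_--W_+)(K-K_\pi)\big)\le\tr\big(W_-h(K)\big).
\]
For $0<t<1$ we have $1/h(t)=1/t+r/(1-t)$. This is at least $r/(1-t)$, and at least $(1+\sqrt r)^2$ by the Cauchy--Schwarz inequality. These two estimates give \eqref{eq:general}.

Finally, the objective in \eqref{eq:tamura} is the trace inner product of $Q$ with $\left[\begin{smallmatrix}\E[\rand z\rand z']&S\\ S&S\end{smallmatrix}\right]$. This matrix is positive semi-definite for feasible $S$, so $Q\succeq0$ implies $\cT\ge0$.
\end{proof}

\subsection{Optimality of the Constants}

The proof of Proposition \ref{prop:round} uses \eqref{eq:level} only with $\deg f\le1$. These constraints form the smaller hierarchy of \cite{PVZ,Dong}. The next proposition shows that squares of higher degree do not improve the worst case, so the two hierarchies have the same exact ratio.

\begin{proposition}\label{prop:sharp}
For every $r\ge1$ and $\epsilon>0$, there is a nonnegative instance with
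\[
c^*>\Big(1+\frac1r-\epsilon\Big)c_r\quad\text{and}\quad c_r>0,
\]
and there is a nonnegative instance with
\[
c^*-c_r>\Big(\frac1{(1+\sqrt r)^2}-\epsilon\Big)\cN .
\]
Since $\cT\ge0$ for these instances, none of the constants in \eqref{eq:general} and \eqref{eq:ratio} can be lowered.
\end{proposition}
\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

These instances are large. At the first level, the worst case appears as soon as the exactness guarantee of \cite{SB} ends.

\begin{proposition}\label{prop:five}
The supremum of $c^*/c_1$ over nonnegative instances with $n=5$, $m=3$ and $c_1>0$ equals $2$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:five}.
\end{proof}

\subsection{Computational Complexity}

Suppose that $Z$, $p$ and $Q\succeq0$ are rational, with total encoding length $L$. An \emph{approximation scheme} takes $\epsilon\in(0,1)$ and returns a rational strategy of cost at most $(1+\epsilon)c^*$.

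\begin{proposition}\label{prop:complexity}
There is an approximation scheme with running time $L^{O(1/\epsilon)}$. For any computable function $f$, there is none with running time
\begin{enumerate}
\item[(i)] $(L/\epsilon)^{O(1)}$, unless $\mathrm P=\mathrm{NP}$;
\item[(ii)] $f(\epsilon)L^{O(1)}$, unless $\mathrm{FPT}=\mathrm W[1]$;
\item[(iii)] $f(\epsilon)L^{o(1/\epsilon)}$, unless the gap exponential time hypothesis (Gap-ETH) fails.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:complexity}.
\end{proof}

\subsection{Guarantees for Continuous Priors}

For a continuous prior, the relaxation can be applied to a quantized state, as in \cite{SB}. Here $c^*$ denotes the infimum of \eqref{eq:cost}.

\begin{corollary}
Let $Q\succeq0$, let $\rand z$ be square integrable, and let $\rand z_o$ be a function of $\rand z$ with finitely many values. Let $c_r^o$ be the value of \eqref{eq:SDPr} for $\rand z_o$, and put $e:=(2\|Q\|\,\E\|\rand z-\rand z_o\|^2)^{1/2}$. Then
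\[
\sqrt{c_r^o}-e\le\sqrt{c^*}\le\sqrt{(1+1/r)\,c_r^o}+e .
\]
The strategy \eqref{eq:strategy}, applied to $\rand z_o$, meets the upper bound.
\end{corollary}
\begin{proof}
A signal about either of $\rand z$ and $\rand z_o$ is also a signal about the other. For a fixed signal, the square root of the cost is the $L^2$ norm of $Q^{1/2}(\rand z,\est z)$. Conditional expectation is an $L^2$ contraction, so replacing $\rand z$ by $\rand z_o$ changes this norm by at most $e$. Now apply \eqref{eq:ratio} to $\rand z_o$.
\end{proof}

\section{Other Approximation Guarantees}\label{sec:others}

\subsection{Sampling the Posterior}

A standard device replaces each posterior by the empirical distribution of $r$ draws from it \cite{Cheng}. It turns $\Xi$ into $(1-1/r)\Xi+P/r$, and so adds $\E\|\rand b-\est b\|^2/r$ to the leakage. This is not bounded by any multiple of $c^*$, because the sender may be able to conceal a component of very large variance at little cost. With that device the true state is one of the reported draws. In \eqref{eq:strategy} it is a further, unreported draw, which moves the whole loss to the distortion term.

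\subsection{Convergence of Hierarchies}

For a quadratic form on the simplex, the error is $O(1/r)$ times the range of the form \cite{BdK}. An $O(1/r)$ rate with moment constraints is given in \cite{KdK}, with a constant that depends on a dual solution. On the sphere, the error relative to the range is $O(n^2/r^2)$ once $r$ is at least of order $n$ \cite{FF}. This is consistent with Proposition \ref{prop:sharp}, where $n$ is much larger than $r$. Conditions for exactness of the first level for standard quadratic programs appear in \cite{GY,BDDK}. Corollary \ref{cor:main} instead holds for every instance and does not deteriorate as the penalty on leakage grows.

\subsection{Origins of the Techniques}

Rounding a hierarchy by conditioning on sampled coordinates is a known technique \cite{BRS}. The left-hand side of \eqref{eq:sandwich} is an operator form of linear prediction from exchangeable samples \cite{Buhlmann}. The factor $1+1/r$ for a sample mean is the sampling lemma of $k$-means clustering \cite{IKI}. Our use of rare states is related to the diagonal scalings of \cite{DDGH}, and the Cayley graph in Appendix \ref{app:complexity} is from \cite{GR}. To our knowledge, the spectral comparison \eqref{eq:sandwich}, the exact ratios, and the tight order of the running-time exponent are new.

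\section{Illustrative Examples}\label{sec:examples}

\begin{example}{One hundred states}
For Scenario IV of \cite{SB}, the reported values of $\E[\est z'V\est z]$ are $-0.2416$ for Tamura's bound, $-0.2365$ for the SDP, and $-0.2213$ for the best strategy computed there. By \eqref{eq:general}, normalizing the rows of the same SDP solution gives a strategy of value at most $-0.2365+0.0051=-0.2314$, up to the rounding of these figures. This removes about two thirds of the reported gap without further optimization.
\end{example}

\begin{example}{A uniform prior}
Let $j$ be uniform on $\mathbb Z_5$, and let $a_j$ and $b_j$ be the planar unit vectors with angles $2\pi j/5$ and $4\pi j/5$. Take the cost $\E\|\rand a-\est a\|^2+M\,\E\|\est b\|^2$, and put $\lambda:=1/(2\cos(\pi/5))\approx0.618$. The matrix $\Xi_{ij}=(1+2\lambda a_i'a_j)/25$ is feasible at level one and has cost $1-\lambda$. The resulting strategy \eqref{eq:strategy} has $K_\pi=K^2$ and cost $1-\lambda^2$.

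A posterior with $\hat b=0$ has the form $q_j=(1+2\hat a'a_j)/5$, and $q\ge0$ forces $\|\hat a\|\le\lambda$. By compactness, $c^*\to1-\lambda^2$ as $M\to\infty$. The strategy is therefore asymptotically optimal, while the limiting ratio $c^*/c_1$ is at least $1+\lambda\approx1.618$.
\end{example}

\section{Concluding Remarks}\label{sec:conclusion}

The completely positive program of \cite{SB} can be replaced by an SDP at a loss that does not depend on the size of the instance. For nonnegative costs, the worst-case factor at level $r$ is exactly $1+1/r$, and each solution yields a strategy directly.

Two questions remain open. For $r\ge2$, our extremal instances have an unbounded number of states, and we do not know the worst-case ratio for fixed $n\ge5$. Also, the lower bound on the running time is conditional. It would be interesting to prove unconditionally that every SDP relaxation with ratio $1+\epsilon$ has size $n^{\Omega(1/\epsilon)}$.

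\appendices

\section{Proof of Proposition \ref{prop:round}}\label{app:round}

The numbers $\pE[q_{i_0}\cdots q_{i_r}]$ are nonnegative and sum to one. They define exchangeable indices $\rand i_0,\dots,\rand i_r$. Each index has law $p$, and each pair has joint law $\Xi$. Hence \eqref{eq:strategy} is a strategy, with state index $\rand i_0$ and signal $\rand s=(\rand i_1,\dots,\rand i_r)$.

\begin{claim}\label{claim:dnn}
Let $X\succeq0$ be entrywise nonnegative and let $D:=\diag(X\one)$. Then $X\preceq D$ and $XD^{+}X\preceq X$, where $D^+$ is the pseudo-inverse.
\end{claim}
\begin{proof}
We may delete zero rows and columns. We have $f'(D-X)f=\frac12\sum_{i,j}X_{ij}(f_i-f_j)^2\ge0$. So $Y:=D^{-1/2}XD^{-1/2}$ has its spectrum in $[0,1]$, and $Y^2\preceq Y$.
\end{proof}

Applying the claim to $\Xi$ gives $0\preceq K\preceq I$.

For a list $t=(i_1,\dots,i_{r-1})$, put $X_t:=\pE[q_{i_1}\cdots q_{i_{r-1}}qq']$ and $D_t:=\diag(X_t\one)$. By \eqref{eq:level}, $X_t$ satisfies the hypotheses of Claim \ref{claim:dnn}. Its $(i,j)$ entry is the probability of state $z_i$ together with signal $(t,j)$, and $(D_t)_{jj}$ is the probability of that signal. By Bayes' rule,
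\[
\Xi_\pi=\sum_tX_tD_t^+X_t\preceq\sum_tX_t=\Xi .
\]
This is the right-hand inequality in \eqref{eq:sandwich}.

For the other inequality, let $f,g\in\R^n$ and $\bar{\rand g}:=\frac1r\sum_{j=1}^rg_{\rand i_j}$, which is a function of $\rand s$. Then
\[
f'\Xi_\pi f=\E\big[\E[f_{\rand i_0}\mid\rand s]^2\big]\ge2\,\E[f_{\rand i_0}\bar{\rand g}]-\E[\bar{\rand g}^2]
=2f'\Xi g-\frac1r\,g'\big(P+(r-1)\Xi\big)g .
\]
Given $x\in\R^n$, choose $f=P^{-1/2}x$ and $g=rP^{-1/2}(I+(r-1)K)^{-1}Kx$. This yields $x'K_\pi x\ge r\,x'K^2(I+(r-1)K)^{-1}x$. \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

We use the leakage term to penalize posteriors that concentrate on a small ball. We then construct a random posterior that does concentrate, but in a way that polynomials of degree $r+1$ cannot detect.

\textbf{Part i) An instance with capacity constraints.} The data are points $a_i$ indexed by a finite set $\cI$, a family $\cB$ of $N\ge1$ subsets of $\cI$, and numbers $\eta,\delta\in(0,1)$ and $M>0$. Let $\mathcal U:=\{u\in\R_+^{\cI}:u(\cI)\le1\}$. We are also given $\bar u\in\mathcal U$ with positive entries and $\bar u(B)<\eta$ for all $B\in\cB$.

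The states are the elements of $\cI$, one slack state $[B]$ for each $B\in\cB$, and one further state $*$. Define an affine map $\psi$ into the hyperplane $\one'q=1$ by
\[
\psi_i(u):=(1-\delta)u_i,\qquad
\psi_{[B]}(u):=\frac\delta N\big(\eta-u(B)\big),\qquad
\psi_*:=1-\sum_i\psi_i-\sum_B\psi_{[B]} .
\]
On $\mathcal U$ we have $\psi_i\ge0$ and $\psi_*\ge\delta(1-\eta)$, but $\psi_{[B]}$ can be negative. The prior is $p:=\psi(\bar u)$, which is a positive probability vector.

Let $\rand a=a_i$ in state $i\in\cI$, and $\rand a=0$ in all other states. Let $\rand b\in\R^{\cB}$ have the coordinates
\[
\rand b_B:=\mathbf 1\{\text{state}\in B\}+\frac{(1-\delta)N}{\delta}\,\mathbf 1\{\text{state}=[B]\}-(1-\delta)\eta .
\]
The cost is $\E\|\rand a-\est a\|^2+M\,\E\|\est b\|^2$, a nonnegative cost measure. A coordinate that does not enter the cost can be appended to make the state vectors distinct.

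We need two facts. First, the weights $\psi(u)$ give $\rand b$ mean zero for every $u$. So a random $\rand u\in\mathcal U$ with mean $\bar u$ satisfies
\begin{equation}\label{eq:gadgetcost}
c\big(\E[\psi(\rand u)\psi(\rand u)']\big)=(1-\delta)\sum_i\bar u_i\|a_i\|^2-(1-\delta)^2\,\E\Big\|\sum_i\rand u_ia_i\Big\|^2 .
\end{equation}
Second, a true posterior $q$ has $q_{[B]}\ge0$. If it gives $\rand b$ the mean $\hat b$, then
\begin{equation}\label{eq:capacity}
q(B)\le\eta+\|\hat b\|\qquad\text{for all }B\in\cB .
\end{equation}

\textbf{Part ii) Polynomials on a simplex.} For $k\ge4$, let $\rand w$ be uniform on the simplex $\Delta:=\{w\in\R^k_+:\one'w=1\}$. Let $\mathcal G:=\{w\in\Delta:rw\in\mathbb Z^k\}$. Each point of $\mathcal G$ has at most $r$ nonzero coordinates.

\begin{claim}\label{claim:poly}
There are constants $C_1=C_1(r)$ and $C_2=C_2(k,r)$ such that every polynomial $g$ of degree at most $r$ that is nonnegative on $\Delta$ satisfies, for all $j$,
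\[
\E[\rand w_jg(\rand w)]\le\frac{C_1}k\,\E g(\rand w),\qquad
C_2^{-1}\sum_{w\in\mathcal G}g(w)\le\E g(\rand w)\le C_2\sum_{w\in\mathcal G}g(w).
\]
\end{claim}
\begin{proof}
Given $\rand w_j$, the other coordinates are $1-\rand w_j$ times a uniform point of a simplex. Hence $G(s):=\E[g(\rand w)\mid k\rand w_j=s]$ is a polynomial of degree at most $r$, nonnegative on $[0,k]$. The density of $k\rand w_j$ is $\frac{k-1}k(1-s/k)^{k-2}$ on $[0,k]$. It is at most $e^{-s/2}$ there, and at least $1/e$ on $[0,1]$. By equivalence of norms on univariate polynomials of degree at most $r$,
\[
k\,\E[\rand w_jg(\rand w)]\le\int_0^\infty s|G(s)|e^{-s/2}\,ds\le C(r)\int_0^1|G(s)|\,ds\le e\,C(r)\,\E g(\rand w).
\]

For $w^o\in\mathcal G$, the polynomial $\prod_j\binom{rw_j}{rw^o_j}$ has degree $r$, equals one at $w^o$, and vanishes on the rest of $\mathcal G$. Moreover, $|\mathcal G|=\binom{k+r-1}{r}$ is the dimension of the space of polynomial functions of degree at most $r$ on $\Delta$. So $\sum_{w\in\mathcal G}|g(w)|$ is a norm on this space. It is equivalent to the norm $\E|g(\rand w)|$, which gives the remaining inequalities.
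\end{proof}

\textbf{Part iii) A Gaussian model.} Fix $\tau>0$ and $\eta\in(0,1/4)$, and put
\[
v:=1+\frac{\tau}{1+r\tau},\qquad\gamma:=\frac{(\eta/2)^{r+1}}{r+1}.
\]
Choose $k\ge\max\{4,r+1\}$ with $rC_1/k\le\gamma/2$. Then choose a dimension $d$ so large that
\begin{equation}\label{eq:choice}
\frac{4kC_2^2}{\eta^2d}\le\frac\gamma2\qquad\text{and}\qquad
R:=\sqrt{(1-\eta)vd}-1\ge\sqrt{(1-2\eta)vd}.
\end{equation}
Let $\rand\theta\sim\mathcal N(0,\tau I_d)$. Given $\rand\theta$, let $\rand x_1,\dots,\rand x_k$ be independent with law $\mathcal N(\rand\theta,I_d)$. Take $\rand w$ independent of all of these.

Conditionally on any $l\le r$ of the other samples, $\rand x_j$ is Gaussian with covariance $v_lI_d$, where $v_l=1+\tau/(1+l\tau)\ge v$. For any $y\in\R^d$, the variable $\|\rand x_j-y\|^2/v_l$ then has conditional mean $d+\nu$ and variance $2d+4\nu$ for some $\nu\ge0$. Chebyshev's inequality gives
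\begin{equation}\label{eq:smallball}
\Prob\big(\|\rand x_j-y\|\le R+1\;\big|\;\text{these }l\text{ samples}\big)\le\frac{2d+4\nu}{(\eta d+\nu)^2}\le\frac4{\eta^2d}.
\end{equation}

Partition a large cube in $\R^d$ into finitely many cubes of diameter at most one. Index these cells by $\cI$ and let $a_i$ be their centers. Let $\cB$ consist of all sets $\{i:\|a_i-y\|\le R\}$ with $y\in\R^d$. Define $\rand u\in\mathcal U$ by
\[
\rand u_i:=\sum_{j=1}^k\rand w_j\,\mathbf 1\{\rand x_j\text{ lies in cell }i\},\qquad\bar u:=\E\rand u .
\]

\begin{claim}\label{claim:blind}
Let $\sigma$ be a polynomial of degree at most $r$ that is nonnegative on $\mathcal U$. Then $\E[\sigma(\rand u)\,\rand u(B)]\le\gamma\,\E\sigma(\rand u)$ for every $B\in\cB$.
\end{claim}
\begin{proof}
Let $\widetilde B$ be the union of the cells in $B$. It lies in a ball of radius $R+1$. For fixed samples $x=(x_1,\dots,x_k)$, the value $\sigma(\rand u)$ is a polynomial $g_x(\rand w)$ to which Claim \ref{claim:poly} applies. Let $\mathcal A$ be the event that more than $r$ samples lie in $\widetilde B$.

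Outside $\mathcal A$, the quantity $\rand u(B)$ is a sum of at most $r$ coordinates of $\rand w$. Conditioning on the samples gives
\[
\E[\mathbf 1_{\mathcal A^c}\,\sigma(\rand u)\,\rand u(B)]\le\frac{rC_1}k\,\E\sigma(\rand u)\le\frac\gamma2\,\E\sigma(\rand u).
\]

Now fix $w\in\mathcal G$. The value $g_{\rand x}(w)$ depends only on the samples indexed by the support of $w$, of which there are at most $r$. On $\mathcal A$, some other sample lies in $\widetilde B$. By \eqref{eq:smallball}, this has conditional probability at most $4k/(\eta^2d)$. Using $\rand u(B)\le1$ and Claim \ref{claim:poly} twice,
\[
\E[\mathbf 1_{\mathcal A}\,\sigma(\rand u)\,\rand u(B)]
\le C_2\sum_{w\in\mathcal G}\E[\mathbf 1_{\mathcal A}\,g_{\rand x}(w)]
\le\frac{4kC_2}{\eta^2d}\sum_{w\in\mathcal G}\E g_{\rand x}(w)
\le\frac{4kC_2^2}{\eta^2d}\,\E\sigma(\rand u).
\]
By \eqref{eq:choice}, this is at most $\frac\gamma2\E\sigma(\rand u)$.
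\end{proof}

Taking $\sigma=1$ shows that $\bar u(B)\le\gamma<\eta$. So Part i) defines an instance from these data.

\begin{claim}\label{claim:feasible}
The functional $\pE[f]:=\E f(\psi(\rand u))$ is feasible at level $r$.
\end{claim}
\begin{proof}
Since $\psi$ is affine, $\pE[q]=\psi(\bar u)=p$. Consider a polynomial in \eqref{eq:level}, and suppose that exactly $J$ of the factors $q_{i_1},\dots,q_{i_t}$ belong to slack states $[B_1],\dots,[B_J]$. At $q=\psi(u)$ it equals
\[
\sigma(u)\prod_{j=1}^J\big(1-u(B_j)/\eta\big),
\]
where $\sigma$ is nonnegative on $\mathcal U$ and has degree at most $r+1-J$. If $J=0$, its expectation is nonnegative. If $J\ge1$, expand the product and use $0\le u(B_j)\le1$ to get
\[
\prod_{j=1}^J\big(1-u(B_j)/\eta\big)\ge1-(2/\eta)^{r+1}\sum_{j=1}^Ju(B_j).
\]
Now $\deg\sigma\le r$, so Claim \ref{claim:blind} bounds the expectation from below by $\big(1-(2/\eta)^{r+1}J\gamma\big)\E\sigma(\rand u)\ge0$.
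\end{proof}

\textbf{Part iv) The costs.} The choices of $k$ and $d$ did not depend on the partition or on $\delta$. Let the cube exhaust $\R^d$, and let the mesh and $\delta$ tend to zero. Then $p(\cI)\to1$ and $\cN\to(1+\tau)d$. The right-hand side of \eqref{eq:gadgetcost} tends to
\[
\E\|\rand x_1\|^2-\E\Big\|\sum_j\rand w_j\rand x_j\Big\|^2\le(1+\tau)d-\tau d=d .
\]
By Claim \ref{claim:feasible}, we can therefore fix the partition and $\delta$ so that, for every $M$,
\[
p(\cI)\ge1-\eta,\qquad\cN\le(1+\eta)(1+\tau)d,\qquad c_r\le(1+\eta)d .
\]

Set $M:=R^2/(4\eta)$. Consider a true posterior $q$ with means $\hat a$ and $\hat b$, and apply \eqref{eq:capacity} to $B=\{i:\|a_i-\hat a\|\le R\}$. The conditional cost at $q$ is at least
\[
R^2\big(q(\cI)-\eta-\|\hat b\|\big)+M\|\hat b\|^2\ge R^2\big(q(\cI)-2\eta\big).
\]
Averaging over the posteriors of any strategy gives $c^*\ge(1-3\eta)R^2\ge(1-3\eta)(1-2\eta)vd$. In particular, $c_r>0$ by \eqref{eq:ratio}.

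As $\eta\to0$, the resulting lower bounds on $c^*/c_r$ and $(c^*-c_r)/\cN$ tend to
\[
v=1+\frac\tau{1+r\tau}\qquad\text{and}\qquad\frac{v-1}{1+\tau}=\frac{\tau}{(1+\tau)(1+r\tau)} .
\]
The first tends to $1+1/r$ as $\tau\to\infty$. The second equals $(1+\sqrt r)^{-2}$ at $\tau=1/\sqrt r$. \qed

\section{Proof of Proposition \ref{prop:five}}\label{app:five}

The upper bound is \eqref{eq:ratio}. For the lower bound, fix $\eta\in(0,1/2)$ and let $\delta>0$ be small. Choose vectors $g_1,g_2$ with $\|g_1\|^2=\|g_2\|^2=1-\eta$ and $g_1'g_2=\eta$, and a unit vector $t$ orthogonal to both. Put
\[
g_3:=\delta\big((1-\eta)g_1-\eta g_2+t\big),\qquad
g_4:=\delta\big((1-\eta)g_2-\eta g_1+t\big),\qquad g_5:=\delta t .
\]
The remaining off-diagonal inner products are
\begin{gather*}
g_1'g_3=g_2'g_4=\delta(1-2\eta),\qquad g_1'g_4=g_2'g_3=g_1'g_5=g_2'g_5=0,\\
g_3'g_4=\delta^2\big(1-\eta(1-2\eta)\big),\qquad g_3'g_5=g_4'g_5=\delta^2 .
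\end{gather*}
All of them are nonnegative. Let $\nu:=\|\sum_ig_i\|^2=2+O(\delta)$, $\Xi_{ij}:=g_i'g_j/\nu$ and $p:=\Xi\one$. Then $p$ is a positive probability vector, and $\Xi$ is feasible at level one. Moreover, $p_1+p_2=1-O(\delta)$ and $p_5=3\delta^2/\nu$.

Take as states $(a,b)\in\R\times\R^2$ the columns of
\[
Z=\begin{bmatrix}0&1&0&0&0\\ \eta-1&\eta&1/\delta&0&-1/\delta\\ \eta&\eta-1&0&1/\delta&-1/\delta\end{bmatrix},
\]
with the cost $\E(\rand a-\est a)^2+\delta^{-1}\E\|\est b\|^2$. The last two rows of $Z$ are linear relations among $g_1,\dots,g_5$, so they lie in the kernel of $\Xi$. Hence
\[
c_1\le c(\Xi)=p_2-\Xi_{22}=\eta/2+O(\delta).
\]

Let $q$ be a true posterior, and put $w:=q_1+q_2$ and $e:=q_5/\delta+\|\hat b\|$. Since $q_3,q_4\ge0$, the last two rows of $Z$ give $\min\{q_1,q_2\}\ge\eta w-e$. The function $s\mapsto s(w-s)$ is increasing on $[0,w/2]$ with slope at most one. So the conditional variance of $\rand a$ satisfies
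\[
q_2(1-q_2)\ge q_1q_2\ge\eta(1-\eta)w^2-e\ge\eta(1-\eta)(2w-1)-e .
\]
Add the leakage, use $\delta^{-1}\|\hat b\|^2-\|\hat b\|\ge-\delta/4$, and average over posteriors. This gives
\[
c^*\ge\eta(1-\eta)\big(2(p_1+p_2)-1\big)-p_5/\delta-\delta/4=\eta(1-\eta)-O(\delta).
\]
For small $\delta$, \eqref{eq:ratio} then gives $c_1>0$, and $\liminf_{\delta\to0}c^*/c_1\ge2(1-\eta)$. Let $\eta\to0$. \qed

\section{Proof of Proposition \ref{prop:complexity}}\label{app:complexity}

\textbf{Part i) The scheme.} To avoid issues of exact SDP feasibility, we optimize directly over signals that are lists of states. Use the form \eqref{eq:normal}, and let $a_i,b_i$ be the values of $\rand a,\rand b$ in state $z_i$. The inner products $a_i'a_j$ and $b_i'b_j$ are rational numbers of polynomial length, and only these are needed.

We first bound $c^*$ away from zero. If $\E[\rand b\mid\rand a]=0$, then revealing $\rand a$ has cost zero and we are done. Otherwise $\beta:=\|\E[\rand b\,\mathbf 1\{\rand a=a_i\}]\|>0$ for some $i$. Let $\rho$ be the least distance between distinct values of $\rand a$, with $\rho=1$ if there is only one value. Under an optimal strategy, let $\tilde{\rand a}$ be a value of $\rand a$ nearest to $\est a$. Markov's inequality gives $\Prob(\tilde{\rand a}\ne\rand a)\le4c^*/\rho^2$. Since $\tilde{\rand a}$ is a function of the signal,
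\[
\beta\le\big\|\E[\est b\,\mathbf 1\{\tilde{\rand a}=a_i\}]\big\|+\frac{4c^*}{\rho^2}\max_j\|b_j\|
\le\sqrt{c^*}+\frac{4c^*}{\rho^2}\max_j\|b_j\| .
\]
This gives a computable lower bound $c^*\ge c_{\min}\ge2^{-L^{O(1)}}$.

Let $r:=\lceil2/\epsilon\rceil$. For a list $s=(i_1,\dots,i_r)$, put $\bar a_s:=\frac1r\sum_ja_{i_j}$. On the polytope $\{x_{is}\ge0,\ \sum_sx_{is}=p_i\}$ consider the convex function
\[
F(x):=\sum_{i,s}x_{is}\|a_i-\bar a_s\|^2+\sum_s\frac{\|\sum_ix_{is}b_i\|^2}{\sum_ix_{is}},
\]
with $0/0:=0$. The strategy $\pi(s\mid z_i)=x_{is}/p_i$ costs at most $F(x)$, because the conditional mean minimizes the squared error.

Let $\rand q$ be the posterior of an optimal strategy, and take $x_{is}=\E[\rand q_i\rand q_{i_1}\cdots\rand q_{i_r}]$. Given $\rand q$, the state and the $r$ listed states are independent with law $\rand q$. So the first sum in $F$ is $1+1/r$ times the distortion of the optimal strategy. By Jensen's inequality, the second sum is at most its leakage. Thus $\min F\le(1+\epsilon/2)c^*$.

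The function $F$ has $n^{r+1}$ variables. Its values and subgradients at rational points can be computed exactly, and the subgradients can be chosen with entries bounded by $2^{L^{O(1)}}$. The ellipsoid method \cite{GLS} therefore finds a rational feasible $x$ with $F(x)\le\min F+\epsilon c_{\min}/2$ in time $L^{O(1/\epsilon)}$. The corresponding strategy costs at most $(1+\epsilon)c^*$.

\textbf{Part ii) The lower bounds.} Let $G$ be a graph with $\nu$ vertices and clique number $\omega(G)$, and let $4\le l<k\le\nu$. We reduce from distinguishing $\omega(G)\ge k$ from $\omega(G)\le l$.

Following \cite{GR}, we first pass to a Cayley graph. Let $\Gamma=\mathbb F_2^d$, with $d$ minimal such that $2^d>(\nu+1)^5$. Assign to each vertex $x$, in turn, an element $s_x\in\Gamma$ that is not a sum of at most five earlier ones (including the empty sum). Any six or fewer of these elements are linearly independent. Let $H$ be the graph on $\Gamma$ in which $h_1$ and $h_2$ are adjacent if $h_1+h_2=s_x+s_y$ for an edge $xy$ of $G$.

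\begin{claim}
$\omega(G)\le\omega(H)\le\max\{\omega(G),4\}$.
\end{claim}
\begin{proof}
The map $x\mapsto s_x$ sends cliques to cliques. Conversely, translate a clique $C$ of $H$ so that it contains $0$. Its other elements correspond to distinct edges of $G$. By linear independence, the symmetric difference of any two of these edges is again an edge. So they intersect pairwise and form a triangle or a star. In the first case $|C|=4$. In the second, the center and the leaves form a clique of $G$ of size $|C|$.
\end{proof}

Apply Part i) of Appendix \ref{app:sharp} with $\cI=\Gamma$, with the $a_i$ the standard basis vectors, and with $\bar u$ the uniform distribution. Let $\cB$ consist of the singletons and the non-adjacent pairs of $H$, and set
\[
\eta=\frac1k,\qquad\delta=\frac1{16k},\qquad M=4k^4 .
\]
Then $\bar u(B)\le2/|\Gamma|<\eta$. The instance can be built in time $\nu^{O(1)}$, with an exponent independent of $k$.

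Suppose that $\omega(G)\ge k$. Let $\rand u$ be uniform on a uniformly random translate of a $k$-clique of $H$. Then $\E\rand u=\bar u$ and $\rand u(B)\le\eta$ for all $B\in\cB$. So $\psi(\rand u)$ is a true random posterior with mean $p$, and \eqref{eq:gadgetcost} gives
\[
c^*\le1-\delta-\frac{(1-\delta)^2}k\le c_{\mathrm{yes}}:=1-\delta-\frac1k+\frac1{8k^2}<1 .
\]

Suppose that $\omega(G)\le l$, so that $\omega(H)\le l$. For a true posterior $q$, put $t:=\min\{1,1/k+\|\hat b\|\}$. By \eqref{eq:capacity}, $q_i\le t$ for all $i\in\cI$, and the indices with $q_i>t/2$ form a clique of $H$. Since $t^2\le1/k^2+2\|\hat b\|$,
\[
\|\hat a\|^2=\sum_{i\in\cI}q_i^2\le\frac t2+\frac{lt^2}2\le\frac1{2k}+\frac l{2k^2}+k\|\hat b\| .
\]
We have $\E\|\rand a\|^2=1-\delta$ and $M\|\hat b\|^2-k\|\hat b\|\ge-1/(16k^2)$. Hence
\[
c^*\ge1-\delta-\frac1k+\frac{k-l}{2k^2}-\frac1{16k^2}\ge c_{\mathrm{yes}}+\frac{k-l}{4k^2}.
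\]
Evaluating the strategy returned by a scheme with $\epsilon=(k-l)/(4k^2)$ therefore distinguishes the two cases.

With $l=k-1$ this decides whether $G$ has a $k$-clique. That problem is NP-hard, and W[1]-hard with parameter $k$ \cite{DF}, which proves (i) and (ii).

For (iii) we use the following theorem of \cite{Chalermsook}. Under Gap-ETH there is $\kappa>0$ such that, for all sufficiently large fixed integers $k\ge l$, no algorithm distinguishes $\omega(G)\ge k$ from $\omega(G)<l$ in time $O_{k,l}(\nu^{\kappa l})$. Take $k=2l$, so that $\epsilon=1/(16l)$. A scheme with running time $f(\epsilon)L^{o(1/\epsilon)}$ would contradict this theorem for large $l$. \qed

\begin{thebibliography}{99}
\bibitem{KG} E. Kamenica and M. Gentzkow, ``Bayesian persuasion,'' \emph{Amer. Econ. Rev.}, vol. 101, 2011.
\bibitem{RS} L. Rayo and I. Segal, ``Optimal information disclosure,'' \emph{J. Polit. Econ.}, vol. 118, 2010.
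\bibitem{Tamura} W. Tamura, ``A theory of multidimensional information disclosure,'' GCOE Discussion Paper 238, Osaka University, 2012.
\bibitem{DK} P. Dworczak and A. Kolotilin, ``The persuasion duality,'' \emph{Theoret. Econ.}, vol. 19, 2024.
\bibitem{MS} S. Malamud and A. Schrimpf, ``Persuasion by dimension reduction,'' arXiv:2110.08884, 2021.
\bibitem{DX} S. Dughmi and H. Xu, ``Algorithmic Bayesian persuasion,'' in \emph{Proc. STOC}, 2016.
\bibitem{SB} M. O. Sayin and T. Ba\c{s}ar, ``Bayesian persuasion with state-dependent quadratic cost measures,'' arXiv:1907.09070, 2019.
\bibitem{Parrilo} P. A. Parrilo, ``Structured semidefinite programs and semialgebraic geometry methods in robustness and optimization,'' Ph.D. thesis, California Institute of Technology, 2000.
\bibitem{PVZ} J. Pe\~na, J. Vera, and L. F. Zuluaga, ``Computing the stability number of a graph via linear and semidefinite programming,'' \emph{SIAM J. Optim.}, vol. 18, 2007.
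\bibitem{Dong} H. Dong, ``Symmetric tensor approximation hierarchies for the completely positive cone,'' \emph{SIAM J. Optim.}, vol. 23, 2013.
\bibitem{DDGH} P. J. C. Dickinson, M. D\"ur, L. Gijben, and R. Hildebrand, ``Scaling relationship between the copositive cone and Parrilo's first level approximation,'' \emph{Optim. Lett.}, vol. 7, 2013.
\bibitem{BdK} I. M. Bomze and E. de Klerk, ``Solving standard quadratic optimization problems via linear, semidefinite and copositive programming,'' \emph{J. Global Optim.}, vol. 24, 2002.
\bibitem{KdK} F. Kirschner and E. de Klerk, ``Convergence rates of RLT and Lasserre-type hierarchies for the generalized moment problem over the simplex and the sphere,'' \emph{Optim. Lett.}, vol. 16, 2022.
\bibitem{FF} K. Fang and H. Fawzi, ``The sum-of-squares hierarchy on the sphere and applications in quantum information theory,'' \emph{Math. Program.}, vol. 190, 2021.
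\bibitem{ZVP} L. F. Zuluaga, J. Vera, and J. Pe\~na, ``LMI approximations for cones of positive semidefinite forms,'' \emph{SIAM J. Optim.}, vol. 16, 2006.
\bibitem{Cheng} Y. Cheng, H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han, and S.-H. Teng, ``Mixture selection, mechanism design, and signaling,'' in \emph{Proc. FOCS}, 2015.
\bibitem{GY} Y. G. G\"okmen and E. A. Y{\i}ld{\i}r{\i}m, ``On standard quadratic programs with exact and inexact doubly nonnegative relaxations,'' arXiv:2002.12659, 2020.
\bibitem{BDDK} G. Blekherman, S. S. Dey, A. Dunbar, and B. Kocuk, ``Copositive matrices with ordered off-diagonal entries,'' arXiv:2605.15970, 2026.
\bibitem{BRS} B. Barak, P. Raghavendra, and D. Steurer, ``Rounding semidefinite programming hierarchies via global correlation,'' in \emph{Proc. FOCS}, 2011.
\bibitem{Buhlmann} H. B\"uhlmann, ``Experience rating and credibility,'' \emph{ASTIN Bull.}, vol. 4, 1967.
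\bibitem{IKI} M. Inaba, N. Katoh, and H. Imai, ``Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering,'' in \emph{Proc. SoCG}, 1994.
\bibitem{GR} C. Godsil and B. Rooney, ``Hardness of computing clique number and chromatic number for Cayley graphs,'' \emph{European J. Combin.}, vol. 62, 2017.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{DF} R. G. Downey and M. R. Fellows, ``Fixed-parameter tractability and completeness II: On completeness for W[1],'' \emph{Theoret. Comput. Sci.}, vol. 141, 1995.
\bibitem{Chalermsook} P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai, and L. Trevisan, ``From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more,'' in \emph{Proc. FOCS}, 2017.
\end{thebibliography}

\end{document}
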